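# Hochschild cohomology of string and monomial algebras beyond the triangular case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the dimensions of the Hochschild cohomology groups of every finite-dimensional string algebra over any field. We determine the whole ring when every oriented cycle passes through a quadratic relation, which includes the triangular and the quadratic cases. For an arbitrary monomial algebra we find a summand of the cohomology that annihilates the whole radical. For a triangular monomial algebra we prove that the Hochschild cochain algebra is formal, so all higher products vanish along with the cup product.

## 1. Introduction

Let $k$ be a field, $Q$ a finite connected quiver, and $A=kQ/I$, where $I$ is an admissible ideal generated by paths. The algebra is *triangular* if $Q$ has no oriented cycle.

**Known results.** Redondo and Román [RR1] computed $\dim HH^n(A)$ for triangular string algebras and proved that the cup product vanishes in positive degrees. The strongest later results that I know are the following.

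- Artenstein, Letz, Oswald and Solotar [ALOS] proved that the cup product vanishes in positive degrees for all triangular monomial algebras, as conjectured by Bustamante [Bu].
- Redondo and Román [RR2] computed the groups and studied the products for string algebras with quadratic relations. The full structure for gentle algebras is given in [CSSS].

The ring is also known for self-injective Nakayama algebras [BLM], and modulo nilpotent elements for all monomial algebras [GSS].

**New results.**

- Theorem A strengthens the theorem of [ALOS] in two ways. It gives a vanishing theorem for all monomial algebras, and in the triangular case it proves formality of the cochain algebra.
- Theorem B gives $\dim HH^n(A)$ for all string algebras, with no triangular or quadratic hypothesis.
- Theorem C shows which summands can multiply nontrivially in any string algebra. It gives the complete multiplication table when there is no straight cycle, in the sense of §2.3.

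When straight cycles are present, we obtain all dimensions but do not give a presentation of the ring.

The proofs use Gerstenhaber's homotopy formula [G] with group labels attached. Similar twisted formulas appear in [N, Sh, BW]. The decomposition by conjugacy classes is familiar from covering theory [CR], and the formality argument follows Golod's method of trivial Massey operations [Go].

## 2. Notation and statements

Paths are composed from left to right. A path is *nonzero* if it is not in $I$, and *trivial* if it has length $0$. Subpaths are always counted with their position.

### 2.1. Classes

Let $E=kQ_0$, and let $C^n=\operatorname{Hom}_{E^e}((A/E)^{\otimes_E n},A)$. With the cup product, $C$ is a dg algebra quasi-isomorphic to the usual Hochschild cochain algebra. It has a basis of cochains $(a_1|\dots|a_n)\mapsto\gamma$. Here the $a_i$ are nontrivial nonzero paths, and $\gamma$ is a nonzero path parallel to $\rho=a_1\cdots a_n$. For $n=0$, $\rho$ is a vertex.

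Let $F$ be the free group on the arrows. The *class* of this basis element is the conjugacy class of $\rho\gamma^{-1}$ in $F$. The differential preserves classes, so
$$HH^*(A)=\bigoplus_{[g]}HH_{[g]}.$$

Cancel the longest common prefix of $\rho$ and $\gamma$, and then the longest common suffix. This gives $(\rho,\gamma)=(a\rho'b,a\gamma'b)$ with $\rho'\gamma'^{-1}$ cyclically reduced. There are three cases.

- Both $\rho'$ and $\gamma'$ are trivial, and the class is $[1]$.
- Exactly one is trivial, and the class is $[c^{\pm1}]$ for a closed path $c$.
- Neither is trivial. We call such a class a *bigon class*.

### 2.2. Bardzell's complex

The $0$-chains are the vertices. For $n\ge1$, an *$n$-chain* (a chain of *degree* $n$) is a path with a *left decomposition* $u_1\cdots u_n$. This means that $u_1$ is an arrow, each $u_i$ is nonzero, and each $u_iu_{i+1}$ lies in $I$ but has no proper prefix in $I$.

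We use the following facts from [B] and [ALOS, §§2–4].

**(F1)** The $n$-chains are exactly the paths with a *right decomposition* $v_1\cdots v_n$, defined symmetrically with $v_n$ an arrow. Both decompositions are unique.

**(F2)** No $n$-chain is a proper subpath of another $n$-chain. Hence a chain properly contained in an $n$-chain has degree less than $n$.

**(F3)** The chains $u_1\cdots u_p$ and $v_{p+1}\cdots v_n$ do not overlap. That is, $|u_1\cdots u_p|\le|v_1\cdots v_p|$.

A *pair* of degree $n$ is $(\rho,\gamma)$, with $\rho$ an $n$-chain and $\gamma$ a parallel nonzero path. Its class is $[\rho\gamma^{-1}]$. A pair $y=(\psi,\gamma)$ of degree $n$ is a *face* of a pair $x$ of degree $n+1$ if $x=(a\psi b,a\gamma b)$. Faces are counted with their position. If $b$ is trivial we write $y=\partial_Lx$, and if $a$ is trivial we write $y=\partial_Rx$.

**(F4)** $HH^*(A)$ is the cohomology of the complex $K$ with basis the pairs. For $y$ of degree $n$, $dy$ is the signed sum of the pairs $x$, over all occurrences of $y$ as a face of $x$. The sign is $(-1)^{n+1}$ for an occurrence as $\partial_Rx$, and $+1$ otherwise.

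**(F5)** The cup product is induced by
$$(f\cup f')(w)=\sum_{w=a\psi b\psi'b'}a\,f(\psi)\,b\,f'(\psi')\,b',$$
where $\psi,\psi'$ are chains of degrees $\deg f,\deg f'$. We use this only when $(-1)^{\deg f}=1$ in $k$, so Koszul sign conventions do not matter.

The bar and Bardzell resolutions are $F$-graded. Comparison maps and homotopies can therefore be chosen to preserve classes.

The only pairs of class $[1]$ are $(e,e)$ and $(\alpha,\alpha)$, for vertices $e$ and arrows $\alpha$. So $HH_{[1]}=H^*(Q;k)$, the cohomology of the underlying graph. Its degree-one part consists of the classes of the derivations $D_\chi(p)=\chi(p)p$, where $\chi:Q_1\to k$ is extended additively to paths. Put
$$HH_+=HH^1_{[1]}\oplus\bigoplus_{[g]\ne[1]}HH_{[g]},\qquad V=HH^1_{[1]}\oplus\bigoplus_{[g]\text{ bigon}}HH_{[g]}.$$
Then $HH^*(A)=k\oplus HH_+$. If $A$ is triangular, then $V=HH_+=HH^{>0}(A)$.

**Theorem A.** *Let $A$ be any monomial algebra.*

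1. *If $[g]$ is a bigon class, then $HH_{[g]}\cup HH_+=0$.*
2. *Let $k\ltimes V$ be the dg algebra with $V^2=0$ and zero differential. There are dg algebra morphisms $k\ltimes V\leftarrow\Omega\to C$. The first is a quasi-isomorphism, and the second induces the inclusion $k\oplus V\subseteq HH^*(A)$.*

*In particular, if $A$ is triangular, its Hochschild cochain algebra is formal and is quasi-isomorphic to $k\ltimes HH^{>0}(A)$.*

### 2.3. String algebras

Of the string algebra axioms we need only this one:

**(S)** For each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta$ nonzero, and at most one with $\beta\alpha$ nonzero.

A *corner* is a path of length two in $I$. A path is *straight* if it contains no corner. By (S), a nontrivial straight path is determined by its length together with its first or its last arrow.

A *cycle* is a nontrivial closed path that is not a proper power, taken up to rotation. A path *lies on* a cycle $c$ if it is a subpath of $c^\infty=\cdots ccc\cdots$. A *corner of $c$* is a corner lying on $c$. The cycle is *straight* if it has no corner.

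Call the classes $[s^r]$, with $s$ a straight cycle and $r\ge1$, *exceptional*. Call all other classes except $[1]$ *regular*.

**The graphs $\Delta_n$.** Using only pairs of regular class, define a directed graph with legs as follows.

- Its *vertices* are the pairs of degree $n$ that have no face.
- Its *edges* are the pairs $x$ of degree $n+1$ for which $\partial_Rx$ and $\partial_Lx$ exist and are vertices. The edge goes from $\partial_Rx$ to $\partial_Lx$.
- Its *legs* are the pairs of degree $n+1$ that have exactly one face and are not of the form $\partial_Lx$. A leg is attached to its face.

We show in §6 that the face of a leg is a vertex. We also show that, apart from its legs, every component is a directed path (possibly a single vertex) or a directed circuit. Define:

- $p_n$: the number of path components without legs;
- $o_n$: the number of circuits without legs whose number of vertices $v$ satisfies $(-1)^{nv}=1$ in $k$;
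- $l_n$: the number of legs minus the number of path components that have a leg.

**Data of an exceptional class.** Fix $s$ and $r$. Let $P_n$ be the set of pairs $(\rho,\gamma)$ of degree $n$ such that $\rho$ lies on $s$ and $\gamma$ is its prefix of length $|\rho|-r|s|\ge0$.

Suppose $y=(\rho,e)\in P_n$ with $e$ trivial. Let $\mathrm{In}(y)$ be the set of arrows ending at $e$ other than the last arrow of $\rho$. Let $\mathrm{Out}(y)$ be the set of arrows starting at $e$ other than the first arrow of $\rho$. Put
$$\nu(y)=|\mathrm{In}(y)|+|\mathrm{Out}(y)|-\#\{(\alpha,\beta)\in\mathrm{In}(y)\times\mathrm{Out}(y):\alpha\beta\notin I\}.$$
Put $\nu(y)=0$ for all other $y\in P_n$, and $\nu_n=\sum_{y\in P_n}\nu(y)$.

Set $z_n=0$ if $P_n=\varnothing$. Otherwise define $z_n$ as follows.

- *$n$ even.* Join two elements of $P_n$ when they are the two faces of an element of $P_{n+1}$. Mark $y$ if $\nu(y)>0$ or if $y$ is the only face of an element of $P_{n+1}$. Then $z_n$ is the number of components with no marked element.
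- *$n$ odd.* Let $N=|P_n|$. List the occurrences in $s^\infty$ of the chains of $P_n$ from left to right as $y_j$, $j\in\mathbb Z$. Generate an equivalence relation on $\mathbb Z$ by two rules:
  - $i\sim j$ if $y_{i+1},\dots,y_j$ are exactly those inside some occurrence of a chain of $P_{n+1}$;
  - $j-1\sim j$ if $\nu(y_j)>0$.

  Let $\kappa$ be the number of equivalence classes induced on $\mathbb Z/N$. Let $\omega=\gcd\{q:j\sim j+qN\text{ for some }j\}$. Then $z_n=\kappa$ if $\omega=0$ in $k$, and $z_n=\kappa-1$ otherwise.

All quantities with index $-1$ are zero.

**Theorem B.** *If $A$ satisfies* (S), *in particular if $A$ is a string algebra, then for all $n\ge0$*
$$\dim HH^n(A)=\dim H^n(Q;k)+p_n+l_{n-1}+o_n+o_{n-1}+\sum_{s,r}\bigl(z_n+z_{n-1}-|P_{n-1}|+\nu_{n-1}\bigr).$$
*The sum runs over the exceptional classes and has finitely many nonzero terms.*

In the triangular case there are no edges and no exceptional classes. Then $p_n$ and $l_{n-1}$ are the numbers $|{}^-(0,0)^-_n|$ and $|{}^{+-}(0,1)_n|$ of [RR1].

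Call a cycle *isolated* if it has a rotation $c$ with the following two properties.

**(I1)** The last arrow of $c$ followed by its first arrow is a corner. Moreover, $c=u_1\cdots u_n$ is a chain whose left and right decompositions coincide.

**(I2)** Read indices modulo $n$, and let $1\le p\le n$. The only $(p+1)$-chain beginning with $u_1\cdots u_p$ is $u_1\cdots u_{p+1}$. The only $(p+1)$-chain ending with $u_{n-p+1}\cdots u_n$ is $u_{n-p}\cdots u_n$.

Write $n_c=n$.

**Theorem C.** *Assume* (S).

1. *If $g\ne1$ is not conjugate to a positive or negative power of a straight or isolated cycle, then $HH_{[g]}\cup HH_+=0$.*
2. *Suppose there is no straight cycle and $A\not\cong k[x]/(x^2)$. Then*
$$HH_+=H^1(Q;k)\oplus W\oplus\bigoplus_{c,r}(kT_{c,r}\oplus k\varepsilon_{c,r}),\qquad W\cup HH_+=0.$$
*Here $c$ runs over the isolated cycles, and $r\ge1$ satisfies $(-1)^{rn_c}=1$ in $k$. The degrees of $T_{c,r}$ and $\varepsilon_{c,r}$ are $rn_c$ and $rn_c+1$. We have*
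$$T_{c,r}\cup T_{c,r'}=T_{c,r+r'},\qquad T_{c,r}\cup\varepsilon_{c,r'}=\varepsilon_{c,r+r'},\qquad T_{c,r}\cup D_\chi=\chi(c)\,\varepsilon_{c,r}.$$
*Up to the order of the factors, all other products of the classes $D_\chi,T_{c,r},\varepsilon_{c,r}$ are zero.*

Triangular algebras have no straight cycles. Neither do quadratic ones, since they are finite-dimensional.

## 3. Labelled cochains

Fix a group homomorphism $F\to G$, and use the same letter for a path and its image in $G$. A *labelled $n$-cochain* is a family $X=(X_t)_{t\in G}$ of elements of $C^n$.

Let $X,Y$ have degrees $n,m$. On tuples of paths define
$$\begin{aligned}
(dX)_t(a_1,\dots,a_{n+1})={}&a_1X_{ta_1}(a_2,\dots,a_{n+1})+\sum_{i=1}^n(-1)^iX_t(\dots,a_ia_{i+1},\dots)\\
&+(-1)^{n+1}X_t(a_1,\dots,a_n)a_{n+1},\\
(X\cup Y)_t(a_1,\dots)={}&X_t(a_1,\dots,a_n)\,Y_{ta_1\cdots a_n}(a_{n+1},\dots),\\
(X\circ Y)_t(a_1,\dots)={}&\sum_{i=1}^n(-1)^{(i-1)(m-1)}X_t\bigl(a_1,\dots,a_{i-1},Y_{ta_1\cdots a_{i-1}}(a_i,\dots,a_{i+m-1}),\dots\bigr).
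\end{aligned}$$
If $Y_t(a_1,\dots,a_m)=\sum_\delta\lambda_\delta\delta$ in the basis of nonzero paths, also put
$$(Y\cup'X)_t(a_1,\dots)=\sum_\delta\lambda_\delta\,\delta\,X_{t\delta}(a_{m+1},\dots).$$

The map $d$ is the Hochschild differential for the bimodule of families $(x_t)$ in $A$, with action $(axb)_t=ax_{ta}b$. For finitely supported $X$, put $\pi X=\sum_tX_t$. This is a chain map to $C$.

**Lemma 1.**
$$d(X\circ Y)=X\circ dY+(-1)^{m-1}dX\circ Y+(-1)^m\bigl(Y\cup'X-(-1)^{nm}X\cup Y\bigr).$$

*Proof.* Without labels this is Gerstenhaber's identity [G], in which the terms cancel in pairs after expansion. In each expanded term the labels are determined by the unlabelled term, as follows.

- The label of $Y$ is $ta_1\cdots a_j$, where $a_1,\dots,a_j$ are all the arguments to its left.
- The label of $X$ is $t$, $ta_1$ or $t\delta$, according as it is multiplied on the left by nothing, by $a_1$, or by an output path $\delta$ of $Y$.

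So terms that cancel without labels carry the same labels, and they still cancel. ∎

## 4. Proof of Theorem A(2)

Take $G=\mathbb Z$ and send every arrow to $-1$, so that $ta$ means $t-|a|$.

Let $M$ be the space of labelled cochains $X$ such that every basis cochain occurring in $X_t$ satisfies
$$1\le t\le\min(|\rho|,|\gamma|).$$
These cochains are finitely supported and form a subcomplex. The rule $(X\cdot z)_t=X_t\cup z$ makes $M$ a right dg $C$-module, and $\pi$ is $C$-linear.

**Step 1: every element of $V$ lifts to a cocycle of $M$.** Give a bigon basis cochain with $(\rho,\gamma)=(a\rho'b,a\gamma'b)$ the label $|a|+1$. This defines a chain map from the bigon summands of $C$ to $M$, and it is a section of $\pi$. The derivation $D_\chi$ lifts to the cocycle
$$X_t(\alpha_1\cdots\alpha_l)=\chi(\alpha_t)\,\alpha_1\cdots\alpha_l\qquad(1\le t\le l),$$
with value zero for other $t$.

**Step 2: a $C$-linear homotopy.** For $X\in M$ put $\widehat X_t=\sum_{j>t}X_j$. This operation commutes with $d$. For a cocycle $Y\in M^m$ define
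$$H_Y(X)=-\widehat X\circ Y.$$
This lies in $M$. Indeed, the condition on $Y$ gives $1\le t\le|\rho|$, and the condition on $X$ gives $t<|\gamma|$.

Let $X$ have degree $n$. If $\widehat X_t(a_1,\dots,a_n)\ne0$, then $t<|a_1\cdots a_n|$. So $Y_{t-|a_1\cdots a_j|}=0$ for all $j\ge n$. This has two consequences. First, $\widehat X\cup Y=0$. Second, in $\widehat{X\cdot z}\circ Y$ every insertion of $Y$ into an argument of $z$ vanishes, so
$$H_Y(X\cdot z)=H_Y(X)\cdot z.\tag{1}$$

Every output path $\delta$ of $Y_t$ has $t-|\delta|\le0$. Hence $\widehat X_{t-|\delta|}=\pi X$, and $Y\cup'\widehat X=Y\cdot\pi X$. Writing $\overline Z=(-1)^{\deg Z+1}Z$, Lemma 1 gives
$$dH_Y(X)=\overline Y\cdot\pi X+(-1)^{m-1}H_Y(dX).\tag{2}$$

**Step 3: higher homotopies.** Choose a homogeneous basis of $V$, and a lift $Y_v\in M$ of each basis element $v$. Define
$$\mu(v)=Y_v,\qquad\mu(v_1,\dots,v_r)=H_{Y_{v_1}}\bigl(\mu(v_2,\dots,v_r)\bigr).$$
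The map $H_Y$ has degree $m-1$. Therefore (1), (2) and induction on $r$ give
$$d\mu(v_1,\dots,v_r)=\sum_{j=1}^{r-1}\overline{\mu(v_1,\dots,v_j)}\cdot\pi\mu(v_{j+1},\dots,v_r).\tag{3}$$

Let $\Omega$ be the free graded algebra on symbols $[v_1,\dots,v_r]$ of degree $1+\sum(\deg v_i-1)$, with
$$d[v_1,\dots,v_r]=\sum_{j=1}^{r-1}\overline{[v_1,\dots,v_j]}\,[v_{j+1},\dots,v_r].$$
This is the cobar–bar resolution of $k\ltimes V$. The factorizations of a fixed word of length $r$ span a subcomplex, which is acyclic for $r\ge2$. So sending $[v]$ to $v$ and longer symbols to $0$ is a quasi-isomorphism $\Omega\to k\ltimes V$.

By (3), the assignment $[v_1,\dots,v_r]\mapsto\pi\mu(v_1,\dots,v_r)$ defines a dg algebra morphism $\Omega\to C$. It sends $[v]$ to a representative of $v$. ∎

## 5. An annihilation criterion

Now take $G=F$, and let $\widetilde C$ be the complex of finitely supported labelled cochains. The group $F$ acts by $(\sigma X)_t=X_{\sigma^{-1}t}$, compatibly with $d$ and $\cup$. Thus $\widetilde C=\bigoplus\widetilde C_{[g]}$ is a complex of free $kF$-modules, and $\pi$ identifies $k\otimes_{kF}\widetilde C$ with $C$.

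Using Bardzell's resolution with the same coefficients gives a complex $\widetilde K$ that is homotopy equivalent to $\widetilde C$ over $kF$, class by class. It is free on the pairs. Its differential is that of $K$, with each term multiplied by an element of $F$.

Call a cohomology class *liftable* if it lies in $\pi H^*(\widetilde C)$. A pair that is not a face of any pair gives a liftable class. In particular, each $D_\chi$ is liftable.

We use three standard facts about free groups. Centralizers of nontrivial elements are cyclic. Roots are unique. An element commuting with a nonzero power of $g$ commutes with $g$.

**Proposition 2.** *Let $x\in HH_{[g]}$ be liftable, and let $y\in HH_{[h]}$.*

(a) *The product $x\cup y$ lies in $\sum HH_{[h'g]}$, where $h'$ runs over the conjugates of $h$ that commute with $g$.*

(b) *Suppose $y$ is also liftable. If $[h]\ne[g]$, then $x\cup y=0$. If $[h]=[g]$, then $x\cup y=\pi\xi$ for some $\xi\in H^*(\widetilde C_{[g^2]})$ with $g\xi=\xi$.*

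*Proof.* Say that $X$ has *type* $g$ if every basis cochain occurring in $X_t$ satisfies $t\rho\gamma^{-1}t^{-1}=g$. The differential preserves type. If $X,Y$ have types $g,h$, the definitions show that

- $\sigma X$ has type $\sigma g\sigma^{-1}$;
- $X\cup Y$ has type $hg$;
- $Y\cup'X=Y\cup hX$.

Let $X,Y$ be cocycles of types $g,h$ and degrees $n,m$, with $X$ finitely supported. Then $X\circ Y$ and $Y\circ hX$ are finitely supported, because $C$ is finite-dimensional in each degree. Write $\approx$ for equality modulo coboundaries of $\widetilde C$. Two applications of Lemma 1 give
$$X\cup Y\approx(-1)^{nm}Y\cup hX\approx hX\cup hgh^{-1}Y=h(X\cup gh^{-1}Y).\tag{4}$$
The cocycle $g^jh^{-j}Y$ has type $g^jhg^{-j}$. Iterating (4), we find that in $HH^*(A)$
$$[\pi(X\cup Y)]=[\pi(X\cup g^jh^{-j}Y)]\qquad(j\ge0).\tag{5}$$

Choose a lift of $x$ in $\widetilde C_{[g]}$. After translating its finitely many type components, we get a lift $X$ of type exactly $g$.

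(a) Represent $y$ by a cocycle of class $[h]$, and regard it as a constant family. Decompose this family into cocycles $Y^{h'}$ of type $h'$, for $h'\in[h]$. Then $\sigma Y^{h'}=Y^{\sigma h'\sigma^{-1}}$ and
$$x\cup y=\sum_{h'}[\pi(X\cup Y^{h'})].$$
Only finitely many of the cochains $X\cup Y^{h'}$ are nonzero. By (5), the term indexed by $h'$ equals the term indexed by $g^jh'g^{-j}$. If $h'$ does not commute with $g$, these indices are pairwise distinct, so the term is zero.

(b) Let $Y$ be a finitely supported lift of $y$ of type $h$. Then
$$x\cup y=\sum_{\sigma\in F}[\pi(X\cup\sigma Y)],$$
and only finitely many $X\cup\sigma Y$ are nonzero. Let $h'$ be the type of $\sigma Y$. If $h'\ne g$, the elements $g^jh'^{-j}$ are pairwise distinct, so the term vanishes by (5). If $h'=g$, then $X\cup\sigma Y$ has type $g^2$, and by (4) its cohomology class is fixed by $g$. ∎

Call $[g]$ *free* if $\widetilde C_{[g]}$ is homotopy equivalent over $kF$ to a complex of free modules with zero differential. In that case every element of $HH_{[g]}$ is liftable. Also, no nonzero element of $H^*(\widetilde C_{[g]})$ is fixed by a nontrivial element of $F$.

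**Corollary 3.** *Let $g\ne1$. If every nontrivial element of the centralizer of $g$ has a free class, then $HH_{[g]}\cup HH_+=0$.*

*Proof.* Let $x\in HH_{[g]}$ and $y\in HH_{[h]}\cap HH_+$. Then $x$ is liftable. If no conjugate of $h$ commutes with $g$, apply (a). Otherwise $[h]$ is free or $y$ is some $D_\chi$, so $y$ is liftable. Now apply (b), where $\xi=0$ because $[g^2]$ is free. ∎

**Proof of Theorem A(1).** Let $[g]$ be a bigon class. Send a basis cochain $z$ with label $t$ and $(\rho,\gamma)=(a\rho'b,a\gamma'b)$ to $ta\otimes z$. This is an isomorphism of complexes $\widetilde C_{[g]}\cong kF\otimes_kC_{[g]}$. So bigon classes are free.

The cyclic word of $g$ has exactly one positive block and one negative block. Hence $g$ is not a proper power, and its centralizer is $\langle g\rangle$. For $j\ne0$, either $[g^j]$ is a bigon class or it contains no cochains. Corollary 3 applies. ∎

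## 6. Proof of Theorem B

From now on we assume (S). The second assertion of the next lemma is also in [RR1].

**Lemma 4.** *Suppose nontrivial paths $w',w''$ meet in a corner. Then $w'w''$ is an $n$-chain if and only if $w',w''$ are chains whose degrees add up to $n$. In that case every $(n-1)$-chain in $w'w''$ is a prefix or a suffix.*

*Proof.* The pieces of a left decomposition are nonzero, so the corner lies between two pieces. By minimality the second of these is an arrow. Thus the decomposition splits into left decompositions of $w'$ and $w''$. Conversely, two such decompositions concatenate.

An $(n-1)$-chain inside $w'$ or $w''$ equals that path, by (F2). An $(n-1)$-chain containing the corner splits there into two chains. One of them has the same degree as the path $w'$ or $w''$ containing it, and so equals it. ∎

### Regular classes

All pairs in this subsection have regular class.

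**Every face of a pair $x$ is $\partial_Lx$ or $\partial_Rx$.** Suppose $x=(\rho,\gamma)$ has a face with $a,b$ both nontrivial. Then $\rho\in I$, and $\rho$ is straight by Lemma 4. The nonzero path $\gamma$ has the same first and last arrows as $\rho$. By (S) it is both a proper prefix and a proper suffix of $\rho$. So $\rho=c\gamma$ with $c^2$ straight, and the class is exceptional, a contradiction.

**Neither $\partial_R\partial_Rx$ nor $\partial_L\partial_Lx$ exists.** The first would remove the suffix $u_{n-1}u_n\in I$ from a nonzero path. The second is symmetric.

Call $x$ a *top* if one of its faces has a face. Since $d^2=0$, both $\partial_R\partial_Lx$ and $\partial_L\partial_Rx$ then exist and are equal. So a top has two faces, and each of them has exactly one face. In particular, the face of a pair with exactly one face is a vertex. A pair with two faces is a top or an edge, and it is not a face of any pair.

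**A pair $z=(\rho,\gamma)$ with exactly one face is a face of at most one pair.** Say $\partial_Rz$ exists. Then $\gamma$ is nontrivial, and $z$ can only be a face of pairs $(a\rho,a\gamma)$. By (S), of two possible paths $a$, one is a suffix of the other. By (F2) they coincide.

It follows that the tops $x$ and their faces $\partial_Lx$ span an acyclic subcomplex, with $d(\partial_Lx)=x$. The quotient is the direct sum over $n$ of the two-term complexes
$$k\{\text{vertices of }\Delta_n\}\longrightarrow k\{\text{edges and legs of }\Delta_n\},\tag{6}$$
placed in degrees $n$ and $n+1$.

**Each vertex $(\psi,\gamma)$ has at most one outgoing edge.** Such an edge is $(\psi b,\gamma b)$, and its two paths start with the same arrow. If $\gamma$ is nontrivial, (S) determines $b$ from its length. If $\gamma$ is trivial, then $\psi$ is not, and $b$ starts with the first arrow of $\psi$. So again $b$ is determined by its length. Uniqueness follows from (F2).

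Symmetrically, there is at most one incoming edge. Thus the components are directed paths and circuits.

The kernel of (6) consists of the functions $\lambda$ on vertices that vanish wherever there is a leg and satisfy $\lambda(\partial_Lx)=(-1)^n\lambda(\partial_Rx)$ along every edge. This gives the following dimensions.

| Component | Kernel | Cokernel |
|---|---|---|
| path, no legs | $1$ | $0$ |
| path, $h\ge1$ legs | $0$ | $h-1$ |
| circuit, $h\ge1$ legs | $0$ | $h$ |
| circuit on $v$ vertices, no legs, $(-1)^{nv}=1$ | $1$ | $1$ |
| any other circuit without legs | $0$ | $0$ |

So the regular classes contribute $p_n+o_n+o_{n-1}+l_{n-1}$ in degree $n$. We record a consequence for §7.

**Lemma 5.** *A regular class containing no circuit without legs is free.*

*Proof.* The same reduction applies to $\widetilde K$, with units of $kF$ as the coefficients of the terms.

For a path without legs, deleting an end vertex leaves an invertible triangular square matrix. So the differential is split surjective with free kernel.

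For a component with a leg, a spanning tree together with one leg gives an invertible triangular square matrix. So the differential is split injective with free cokernel. ∎

### Exceptional classes

A pair of class $[s^r]$ has the form $(acb,ab)$, where $c$ is a rotation of $s^r$. If $a,b$ are both trivial, it belongs to some $P_n$. The same holds if one of them is nontrivial and does not meet $c$ in a corner, because (S) then forces $acb$ to lie on $s$.

In the remaining cases, Lemma 4 shows that $c$ is a chain and that each nontrivial one of $a,b$ is a nonzero chain, that is, an arrow. So the remaining pairs are
$$(\alpha c,\alpha),\qquad(c\beta,\beta),\qquad(\alpha c\beta,\alpha\beta)\ \text{ with }\alpha\beta\notin I,$$
where $y=(c,e)\in P_n$, $\alpha\in\mathrm{In}(y)$ and $\beta\in\mathrm{Out}(y)$. The first two have $y$ as their only face, and they are the faces of the third.

The faces of $(\rho,\gamma)\in P_{n+1}$ correspond exactly to the occurrences in $\rho$ of chains of $P_n$. This is because $\gamma$ is both a prefix and a suffix of $\rho$.

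Divide by the acyclic span of the pairs $(\alpha c\beta,\alpha\beta)$ and their faces $(c\beta,\beta)$. In degree $n$ the quotient has as a basis $P_n$ together with $\nu_{n-1}$ cocycles. Its cohomology therefore has dimension
$$\dim\ker(d|_{kP_n})+\nu_{n-1}-\bigl(|P_{n-1}|-\dim\ker(d|_{kP_{n-1}})\bigr).$$

It remains to show that $\dim\ker(d|_{kP_n})=z_n$. An element $\sum\lambda_yy$ of this kernel must have $\lambda_y=0$ whenever $\nu(y)>0$. The other equations come from $P_{n+1}$.

For even $n$, the only $n$-chains in an $(n+1)$-chain are its prefix and its suffix [B, Lemma 3.3]. The equations say that $\lambda$ is constant on components and zero at marked elements. This gives $z_n$.

For odd $n$, regard $\lambda$ as an $N$-periodic sequence. Write $\lambda_j=\Phi(j)-\Phi(j-1)$, where $\Phi$ is unique up to a constant and $\Phi(j+N)=\Phi(j)+\tau$ for some $\tau\in k$. Each equation has the form $\lambda_{i+1}+\dots+\lambda_j=0$. Together they say exactly that $\Phi$ is constant on the classes of $\sim$.

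For a given $\tau$, such a $\Phi$ exists if and only if $\omega\tau=0$. The solutions then form an affine space of dimension $\kappa$. Dividing by the constants gives $z_n$.

Adding $HH_{[1]}=H^*(Q;k)$ completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

Suppose $c=u_1\cdots u_n$ satisfies (I1). Let $r\ge1$ and $N=rn$. For $p\in\mathbb Z/n$ put
$$\psi_p=u_{p+1}\cdots u_{p+N},\qquad y_p=(\psi_p,e),\qquad x_p=(\psi_pu_{p+1},u_{p+1}),$$
where $e$ is the source of $\psi_p$. By Lemma 4 these are pairs. They form a circuit $Z_{c,r}$ of $\Delta_N$ with $n$ vertices, in which $x_p$ goes from $y_p$ to $y_{p+1}$.

For $1\le p\le n$, Lemma 4 shows that $\psi_pb$ is an $(N+1)$-chain exactly when $u_1\cdots u_pb$ is a $(p+1)$-chain. The symmetric statement holds on the left. So (I2) says that the $y_p$ are faces only of the $x_p$.

Any other pair with face $y_p$ is either a leg, or is $\partial_Lx$ for a top $x$, in which case $\partial_Rx$ is a leg. Thus **$Z_{c,r}$ has no legs exactly when (I2) holds.**

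**Lemma 6.** *Every circuit whose class is not a power of a straight cycle is some $Z_{c,r}$, with $c$ satisfying* (I1). *Moreover, $c$ may be based at any of its corners.*

*Proof.* Let the circuit lie in $\Delta_N$. Index its vertices $(\psi_i,\gamma_i)$ periodically by $i\in\mathbb Z$. Its edges are
$$(\psi_ib_i,\gamma_ib_i)=(a_i\psi_{i+1},a_i\gamma_{i+1}).$$
Iterating gives
$$a_ia_{i+1}\cdots=\psi_ib_ib_{i+1}\cdots=\gamma_ib_ib_{i+1}\cdots.$$
So $w=\cdots a_{-1}a_0a_1\cdots$ has period $\ell=\bigl||\psi_i|-|\gamma_i|\bigr|>0$. The class is represented by a subpath of length $\ell$ or by its inverse. By hypothesis $w$ has a corner; choose any one.

Each $a_i\gamma_{i+1}$ is a nonzero subpath of $w$. So the corner lies at the end of some $a_i$, and $\gamma_{i+1}$ is trivial. Renumber so that this is $\gamma_0$. Then $\psi_0$ is a period of $w$ that meets itself in a corner.

Let $\psi_0=u_1\cdots u_N=v_1\cdots v_N$ be its two decompositions. By Lemma 4, (F2) and induction on $p<N$, the chain of the $p$-th edge is $v_{p+1}\cdots v_Nu_1\cdots u_{p+1}$. Hence $a_p=v_{p+1}$ and $b_p=u_{p+1}$. It follows that
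$$v_1\cdots v_p\gamma_p=u_1\cdots u_p\qquad(1\le p\le N).$$
By (F3), every $\gamma_p$ is trivial and $u_p=v_p$. Write $\psi_0=c^r$ with $c$ not a proper power. Splitting at the corners between the copies of $c$ shows that $c$ satisfies (I1). ∎

**Proof of Theorem C(1).** The hypothesis on $g$ passes to every nontrivial element of its cyclic centralizer. These elements have regular classes. By Lemma 6, those classes contain no circuit without legs. Apply Lemma 5 and Corollary 3. ∎

Lemma 6 also shows that an isolated cycle satisfies (I1) and (I2) when based at any of its corners. Call the points of $c^\infty$ between consecutive $u_i$ *cut points*.

**Lemma 7.** *Let $c$ be isolated.*

(i) *A chain of degree $m$ containing a corner of $c$ has the form $u_{p+1}\cdots u_{p+m}$. Consequently, no chain contains corners of two different isolated cycles.*

(ii) *Let $a\psi b$ be a chain containing no corner of $c$, where $\psi$ is a rotation of $c^r$. Then $\psi=c$ is straight and meets neither $a$ nor $b$ in a corner. Moreover, $a$ and $b$ are both trivial or both nontrivial.*

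(iii) *For $r\ge1$, the only pairs of class $[c^r]$ are the $y_p$ and $x_p$.*

*Proof.* (i) Base $c$ at the given corner and split the chain there. By (I2), the left decomposition of the right part runs $u_1,u_2,\dots$. After each full turn, split again by Lemma 4. The left part is symmetric.

If the chain also contains a corner of an isolated cycle $c'$, that corner is a corner of $c$. Then all high powers of $c$ lie on $c'$, so the two cycles are equal.

(ii) Since $\psi$ contains no corner of $c$, we have $r=1$ and $\psi=c$ is straight. Suppose $c$ meets the first arrow $\beta$ of $b$ in a corner. Then $c\beta$ is an $(n+1)$-chain, so $\beta=u_1$ by (I2). This gives a corner of $c$, a contradiction.

If $a$ is trivial and $b$ is not, the prefix $(n+1)$-chain of $cb$ is $cu_1$ by (I2), which is the same contradiction. The other two assertions are symmetric.

(iii) Such a pair is $(a\psi b,ab)$, with $\psi$ a rotation of $c^r$. If the chain contains a corner of $c$, it is $u_{p+1}\cdots u_{p+m}$, and $ab=u_{p+1}\cdots u_{p+m-N}$. This is nonzero only if $m\le N+1$.

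Otherwise (ii) applies. If $a,b$ are trivial, the pair is $y_0$. If both are nontrivial, the last arrow of $a$ forms a nonzero path both with $u_1$ and with the first arrow of $b$. By (S), $b$ begins with $u_1$, which gives a corner of $c$, a contradiction. ∎

**Proof of Theorem C(2).** By Lemma 7(iii) and the table, $HH_{[c^r]}=0$ for $r\ge1$ unless $(-1)^{rn}=1$ in $k$. When this condition holds, $dy_p=x_{p-1}-x_p$. So $HH_{[c^r]}$ has the basis
$$T_{c,r}=\Bigl[\sum_py_p\Bigr],\qquad\varepsilon_{c,r}=[x_0]=\dots=[x_{n-1}].$$
The class $\varepsilon_{c,r}$ is liftable, because $x_0$ is not a face of any pair. Let $W$ be the sum of the $HH_{[g]}$ for which $g\ne1$ is not conjugate to a positive power of an isolated cycle.

*Negative powers.* A pair of class $[c^{-r}]$ has the form $(ab,a\psi b)$, with $\psi$ a nonzero rotation of $c^r$. Then $\psi=c$ is a nonzero chain. So $r=1$, and $c$ is a loop with $c^2\in I$.

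If $a,b$ are both nontrivial, they meet in a corner by (S). It follows that each of $a,b$ is trivial or an arrow different from $c$. Thus the graph of this class is the single vertex $(e,c)$ of $\Delta_0$ with its legs.

Since $A\not\cong k[x]/(x^2)$, there is another arrow at $e$. By (I2), its composite with $c$ is nonzero, so there is a leg. Hence $HH_{[c^{-1}]}$ is concentrated in degree $1$, and its elements $\eta$ are liftable by Lemma 5.

By part (1), it remains to multiply the classes $D_\chi,\varepsilon,\eta,T$.

*Products without $T$.* The classes $D_\chi,\varepsilon,\eta$ are liftable. By Proposition 2(b), a product of two of them is zero or lies in one of
$$HH^2_{[1]},\qquad HH^{2rn+2}_{[c^{2r}]},\qquad HH_{[c^{-2}]}.$$
All three spaces are zero.

*$T$ times $\varepsilon$ or $\eta$.* For different cycles the product is zero by Proposition 2(a). For the same loop $c$, that proposition puts the product of $\eta$ and $T_{c,r}$ in $HH^{r+1}_{[c^{r-1}]}$, which is zero.

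To compute $T_{c,r}\cup\varepsilon_{c,r'}$, use (F5) with the representative $x_0$. A contributing chain $w$ contains a corner of $c$, so it consists of $(r+r')n+1$ consecutive pieces $u_i$. Since $c$ is not a proper power, both subchains in (F5) start at cut points. They occupy $rn$ and $r'n+1$ pieces, so they fill $w$. There is exactly one term, and it represents $\varepsilon_{c,r+r'}$.

*$T$ times $D_\chi$.* Every term in (F5) has class $[c^r]$ and degree $N+1$, so it is a multiple of some $x_p$. By Lemma 4, the $N$-chain in such a term is the prefix $\psi_p$. The arrow then ranges over the last piece. Hence
$$T_{c,r}\cup D_\chi=\sum_p\chi(u_{p+1})[x_p]=\chi(c)\,\varepsilon_{c,r}.$$

*$T$ times $T$.* Let $w=a\psi b\psi'b'$, with $abb'$ nonzero, contribute to $T_{c,r}\cup T_{c',r'}$. We claim that $w$ contains a corner of $c$.

Suppose not. By Lemma 7(ii), $\psi=c$ is straight, $a$ is nontrivial, and there is no corner at either end of $\psi$. By (S), $bb'$ is trivial or begins with $u_1$. Since $\psi$ is not followed by $u_1$ in $w$, the path $b$ is trivial. There are two cases.

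- *$w$ contains a corner of $c'$.* Then $c\ne c'$, the chain $w$ lies on $c'$, and $\psi'$ begins at a cut point. So $c$ is a proper suffix of a long chain $u'_1\cdots u'_q$ on $c'$. By Lemma 7(ii), this chain contains a corner of $c$. This contradicts Lemma 7(i).
- *$w$ contains no corner of $c'$.* Apply Lemma 7(ii) to $\psi'$. Then $b'$ is nontrivial, so it begins with $u_1$, and $c\psi'u_1$ is straight. Hence $c\psi'$ is a power of a straight cycle, contrary to the hypothesis.

This proves the claim. By symmetry, $w$ also contains a corner of $c'$. So $c=c'$, and $w$ consists of $(r+r')n$ consecutive pieces. Comparing lengths shows that $a,b,b'$ are trivial. Each such $w$ contributes exactly once, so the product is $T_{c,r+r'}$ if $c=c'$, and zero otherwise. ∎

## 8. Examples

**1. An algebra that is neither triangular nor quadratic.** Take the oriented $4$-cycle with relations $\alpha_1\alpha_2\alpha_3$, $\alpha_2\alpha_3\alpha_4$ and $\alpha_4\alpha_1$. The cycle $\alpha_1\cdot\alpha_2\alpha_3\cdot\alpha_4$ is isolated with $n_c=3$, and only its nonnegative powers occur as classes. Theorem C gives
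$$HH^*(A)\cong k[T,D]/(D^2),\qquad\deg D=1.$$
Here $\deg T=3$ in characteristic $2$, and $\deg T=6$ otherwise.

**2. The role of $\omega$.** Let $A=k[x]/(x^L)$ with $L\ge3$. For $r=n=1$ we have $P_1=\{(x,e)\}$ and $P_2=\{(x^L,x^{L-1})\}$. So $\kappa=1$ and $\omega=L$. Thus $z_1=1$ exactly when $L=0$ in $k$. This is the derivation $d/dx$.

**3. Finite global dimension does not force products to vanish.** Take the oriented $3$-cycle with arrows $a,b,c$ and relations $abc$ and $bcab$. Its longest chain has degree $4$, so its global dimension is $4$. The cycle is straight.

Its class contains two pairs of degree $2$ and two of degree $3$, with
$$d(bcab,b)=(abcab,ab)-(bcabc,bc)=-d(abc,e).$$
So $f=(abc,e)+(bcab,b)$ is a cocycle. Take $\chi(a)=1$ and $\chi(b)=\chi(c)=0$. Then (F5) gives $f\cup D_\chi=(abcab,ab)$, which is not a coboundary. Hence straight cycles must be excluded in Theorem C(1).
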